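\documentclass[letterpaper,12pt]{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mb}{\overline{M}}

\begin{document}
\title[Yang--Baxter Solutions of Squarefree Size]{Indecomposable
Yang--Baxter Solutions of Squarefree Size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the indecomposable nondegenerate set-theoretic solutions
of the Yang--Baxter equation, involutive or not, whose derived rack is
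soluble and whose size $n$ is squarefree and not divisible by $6$.
Each is built from a point by explicit extensions of prime degree,
first central extensions and then extensions given by reflection
representations. If $6 \mid n$, the same holds apart from at most one
step of degree $6$. This extends both the theorem of Etingof,
Guralnick and Soloviev on solutions of prime size and that of Ced\'o
and Okni\'nski on involutive solutions of squarefree size. We deduce a
formula for the number of these solutions of size $pq$, for primes
$p>q$ with $q \nmid p^2-1$.
\end{abstract}

\maketitle

\section{Introduction}

Skew braces were introduced by Guarnieri and Vendramin \cite{GV} as a
tool for Drinfeld's problem \cite{Dr} of finding the set-theoretic
solutions of the Yang--Baxter equation. Alabdali and Byott \cite{AB}
enumerated the skew braces of squarefree order. The corresponding
question for the solutions themselves is not answered by that
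enumeration, since the skew brace attached to a solution of squarefree
size can have order divisible by high powers of primes.

Two cases of this question are understood. Etingof, Guralnick and
Soloviev \cite{EGS} classified the indecomposable nondegenerate
solutions of prime size. Ced\'o and Okni\'nski \cite{CO} proved that
an indecomposable \emph{involutive} solution of squarefree size is a
multipermutation solution, and that its permutation group has
elementary abelian Sylow subgroups and involves no new primes. For
noninvolutive solutions of composite size there are results on special
classes, such as Bonatto's work on connected quandles of size $pq$
\cite{Bon}, and the description of simple solutions by means of skew
braces in \cite{CJKV}.

Here we treat solutions of arbitrary squarefree size $n$, without
assuming that they are involutive. Every solution has a derived rack,
which is trivial exactly in the involutive case. Our only hypothesis
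is that the inner group of this rack is soluble. This is automatic
unless $n$ is divisible by the index of the centraliser of a
nontrivial automorphism of a nonabelian simple group (Proposition
\ref{auto}). We show that the solution is then a tower of extensions
of prime degree, with at most one exceptional step of degree $6$, and
we classify the extensions of prime degree up to isomorphism by linear
data. For $6 \nmid n$ this is a complete recursive classification. We
do not classify the exceptional step, nor the solutions with insoluble
derived rack.

Several of our tools come from earlier work. We use the description
of solutions by actions of skew braces, due to Soloviev \cite{Sol} and
Bachiller \cite{Bach}. Series of block kernels, as in
\S\ref{rack}, were used in \cite{CO}. Splitting the generators into
primary components is a form of the cabling of \cite{LRV}, and
compatible Sylow and Hall subgroups of the two groups of a skew brace
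appear in \cite{Tru}. At the level of racks, our extensions are
extensions by modules in the sense of \cite{AG}. The classification
of finite simple groups enters only through \cite{Gur}, and is not
needed if the permutation group is assumed to be soluble.

\section{Statement of Main Results} \label{statement}

A \emph{solution} is a finite nonempty set $X$ with a bijection
$r(x,y)=(\lambda_x(y),\rho_y(x))$ of $X \times X$ which satisfies the
braid relation, and for which all $\lambda_x$, $\rho_y$ are
bijective. We define permutations $\sigma_u$ of $X$ by
\begin{equation} \label{def-r}
  r(x,y) = \bigl(u, \lambda_u^{-1}\sigma_u^{-1}(x)\bigr), \qquad
  u=\lambda_x(y).
\end{equation}
They form the \emph{derived rack} of $X$, and are all trivial if and
only if $r^2=1$. We set
$$ \Inn(X)=\langle \sigma_x : x \in X\rangle, \qquad
   G(X)=\langle \sigma_x, \lambda_x : x \in X\rangle. $$
The solution is \emph{indecomposable} if $G(X)$ is transitive.

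Let $Y$ be an indecomposable solution. We write $A_Y$ and $M_Y$ for
the additive and multiplicative groups of its structure skew brace
$B_Y$ (see \S\ref{background}). The group $\Lambda_Y=A_Y \rtimes M_Y$
acts on $Y$. Its elements are written $\sigma_a\lambda_b$, and we put
$\lambda'_b=\sigma_b\lambda_b$. Let $p$ be a prime not dividing
$|G(Y)|$. A \emph{$p$-datum} $\D=(V,(V_y),\Gamma,t,c)$ over $Y$
consists of the following.
\begin{itemize}
\item[(D1)] A nonzero finite $\F_p[\Lambda_Y]$-module $V$, on which
$\Lambda_Y$ acts through a $p'$-group, and hyperplanes $V_y$ for $y
\in Y$. We require that $gV_y=V_{gy}$ for $g \in \Lambda_Y$, that
$\bigcap_y V_y=0$, and that $\sigma_y$ fixes $V_y$ pointwise.
\item[(D2)] An $M_Y$-submodule $\Gamma$ of $V \times V$ which is a
vector space complement to the diagonal. Here
$b(v,v')=(\lambda_b v,\lambda'_b v')$.
\item[(D3)] $\Lambda_Y$-equivariant maps $t:Y \to V$ and $c:Y \to (V
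\times V)/\Gamma$, with $\sigma_y t(y)=t(y)$. Here $A_Y$ acts
trivially on $(V \times V)/\Gamma$.
\end{itemize}
The $\sigma_y$ are conjugate in $\Lambda_Y$. We say that $\D$ is of
\emph{central type} if they act trivially on $V$, and of
\emph{reflection type} otherwise. There is one further condition.
\begin{itemize}
\item[(D4)] If $\D$ is of central type then $\Gamma=0 \times V$, so
that $c$ takes values in $V$, and $t(Y) \cup c(Y)$ spans $V$.
\end{itemize}
An isomorphism between two pairs $(Y,\D)$ is an isomorphism of the
solutions $Y$, together with a compatible isomorphism of the modules
$V$ which respects the $V_y$, $\Gamma$, $t$ and $c$.

The \emph{extension} of $Y$ by $\D$ is the set
$$ X(Y,\D)=\{(y,w+V_y) : y \in Y,\ w \in V\} $$
of size $p|Y|$, on which $V \rtimes \Lambda_Y$ acts in the natural
way. For $x=(y,w+V_y)$ there is a unique pair $(v,v')$ in the coset
$c(y)$ with
\begin{equation} \label{def-v}
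   v'-\sigma_y v = t(y)+(1-\sigma_y)w,
\end{equation}
and we define $\lambda_x$ and $\sigma_x$ by
\begin{equation} \label{def-ext}
   \lambda_x = v\,\lambda_y, \qquad \sigma_x\lambda_x=v'\lambda'_y .
\end{equation}

\begin{theorem} \label{thm-ext}
Let $p$ be prime. The assignment $(Y,\D) \mapsto X(Y,\D)$ is a
bijection from the isomorphism classes of indecomposable solutions
equipped with a $p$-datum to the isomorphism classes of indecomposable
solutions $X$ such that $p^2 \nmid |X|$ and $G(X)$ has a nontrivial
normal Sylow $p$-subgroup.
\end{theorem}

The nilpotent residual of $\Inn(X)$ is the last term of its lower
central series. For indecomposable $X$, the orbits of this group have
a common length, which we denote by $m(X)$. Our main result is the
following.

\begin{theorem} \label{thm-main}
Let $X$ be an indecomposable solution of squarefree size $n$ with
$\Inn(X)$ soluble, and let $m=m(X)$. Then $G(X)$ is soluble, and there
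are surjective morphisms of solutions $X \to X'' \to X'$ with the
following properties.
\begin{itemize}
\item[(i)] $X'$ has size $n/m$, and is obtained from a point by
successive extensions of central type.
\item[(ii)] If $m$ is odd then $X''=X'$. If $m$ is even then $6 \mid
m$ and $|X''|=6|X'|$.
\item[(iii)] $X$ is obtained from $X''$ by successive extensions of
reflection type, the primes being taken in increasing order.
\end{itemize}
\end{theorem}

\begin{corollary} \label{cor-class}
Let $n$ be squarefree with $6 \nmid n$. The indecomposable solutions
$X$ of size $n$ with $\Inn(X)$ soluble are exactly those obtained from
a point by extending once by a $p$-datum for each prime $p \mid n$, in
some order.
\end{corollary}

To list each isomorphism class once, one takes for the last step the
largest prime $p \mid n$ for which $G(X)$ has a normal Sylow
$p$-subgroup, and applies Theorem \ref{thm-ext}.

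Recall that $X$ is a \emph{multipermutation solution} if it can be
reduced to a point by repeatedly identifying elements $x$ with the
same pair $(\lambda_x,\rho_x)$. The case $\Inn(X)=1$ of the next
result is the theorem of \cite{CO} quoted above.

\begin{corollary} \label{cor-nil}
Let $X$ be an indecomposable solution of squarefree size $n$ with
$\Inn(X)$ nilpotent. Then $X$ is a multipermutation solution, the
Sylow subgroups of $G(X)$ are elementary abelian, and $|G(X)|$ has the
same prime factors as $n$.
\end{corollary}

\section{Solutions and Skew Braces} \label{background}

A skew brace is a set $B$ with two group structures $A=(B,+)$ and
$M=(B,\circ)$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. The group
$M$ acts on $A$ by the automorphisms $\lambda_a(b)=-a+a\circ b$. The
semidirect product $\Lambda(B)=A \rtimes M$, with elements
$\sigma_a\lambda_b$, also acts on $A$, where $\sigma_a(b)=a+b-a$. The
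map $a \mapsto \lambda'_a=\sigma_a\lambda_a$ is a second homomorphism
$M \to \Lambda(B)$. A characteristic subgroup of $A$ is also a
subgroup of $M$, with the same left cosets. If it is normal in $M$
then it is an ideal, and we may form the quotient skew brace.

By a \emph{$B$-set} we mean a finite $\Lambda(B)$-set $X$ with an
equivariant map $\iota:X \to B$. We write $\sigma_x$, $\lambda_x$,
$\lambda'_x$ for $\sigma_{\iota(x)}$, $\lambda_{\iota(x)}$,
$\lambda'_{\iota(x)}$. The following facts are standard.

\begin{lemma}[\cite{Sol,Bach,SV}] \label{dict}
Every nonempty $B$-set is a solution under \eqref{def-r}. Conversely,
every solution $X$ arises in this way from its structure skew brace
$B_X$, both of whose groups are generated by $\iota(X)$. If a solution
$X$ arises from a $B$-set, then $\iota$ extends to a homomorphism $B_X
\to B$ compatible with the actions on $X$.
\end{lemma}

The elements $a \in B_X$ for which $\sigma_a$ and $\lambda_a$ act
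trivially on $X$ form an ideal. The quotient $B$ is the
\emph{permutation skew brace} of $X$. For this skew brace we regard
$\sigma:A \to G$ and $\lambda$, $\lambda':M \to G$ as homomorphisms to
$G=G(X)$. Then $\sigma(A)=\Inn(X)$, $G=\sigma(A)\lambda(M)$, and
$(\lambda,\lambda')$ embeds $M$ in $G \times G$. As $\iota(X)$
generates $A$, the action of $\Lambda(B)$ on $A$ factors through $G$.
The map $\sigma$ is $G$-equivariant, and its kernel is central in $A$.

We will need the following observation twice.

\begin{lemma} \label{comm}
Let $q$ be prime, let $P$ be a skew brace of $q$-power order, and
suppose that the action of $\Lambda(P)$ on $(P,+)$ factors through a
homomorphism to a finite abelian $q$-group $Q$ acting on $(P,+)$.
Suppose that $\lambda_a=\lambda'_a=1$ in $Q$ only for $a=0$.
\begin{itemize}
\item[(i)] For $a$, $b \in P$, we have $\lambda'_a(b)=b$ if and only
if $\lambda_b(a)=a$.
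\item[(ii)] Let $Q$ act faithfully on a nonempty set $Z$ with all
orbits of length $q$, and let $u:Z \to P$ be $Q$-equivariant. Then $Q$
fixes $u(z)$ for some $z$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $(P,\circ)$ embeds in $Q \times Q$, so is abelian. Hence
$\lambda'_a(b)+a=a\circ b=b \circ a=b+\lambda_b(a)$, which gives (i).

Suppose that (ii) fails. Then, for each $z$, the stabiliser of $u(z)$
is the stabiliser $Q_z$ of $z$. The set $F_z=\{a : \lambda'_a \in
Q_z\}$ is a subgroup of index at most $q$ in $(P,\circ)$. By (i), it
is the set of fixed points of $\lambda_{u(z)}$, so it is also a
$Q$-invariant subgroup of $(P,+)$. It is therefore normal in $(P,+)$,
and $Q$ acts trivially on the quotient. The same holds for $F'_z=\{a :
\lambda_a \in Q_z\}$, which is the set of fixed points of
$\lambda'_{u(z)}$. So $-a+g(a) \in \bigcap_z (F_z \cap F'_z)=0$ for
all $a \in P$ and $g \in Q$. Thus $Q$ acts trivially on $P$, a
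contradiction.
\end{proof}

\section{Extensions of Prime Degree}

In this section we prove Theorem \ref{thm-ext}.

\subsection{From a datum to a solution} \label{construct}

Let $\D$ be a $p$-datum over $Y$, and let $X=X(Y,\D)$ and $C=(V \times
V)/\Gamma$. An element $b \in M_Y$ preserves $\Gamma$ and carries the
diagonal to the graph of $\sigma_b$. So this graph is also a
complement to $\Gamma$, and
\begin{equation} \label{bij}
 (v,v') \mapsto \bigl(v'-\sigma_b v,\ (v,v')+\Gamma\bigr)
\end{equation}
is a bijection $V \times V \to V \times C$. In particular,
\eqref{def-v} determines $(v,v')$.

The group $V \rtimes \Lambda_Y$ acts on
$\widetilde{A}=(V \rtimes A_Y) \times C$, by conjugation on the first
factor and through $M_Y$ on the second. Let $\widetilde{M}=(V \times
V) \rtimes M_Y$. We have homomorphisms $\lambda$, $\lambda'$ from
$\widetilde{M}$ to $V \rtimes \Lambda_Y$, taking $h=((v,v'),b)$ to
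$v\lambda_b$ and $v'\lambda'_b$ respectively. The map
$$ \widetilde{M} \to \widetilde{A}, \qquad
   h \mapsto \bigl(\lambda'_h\lambda_h^{-1},\ (v,v')+\Gamma\bigr) $$
is a $1$-cocycle for the action through $\lambda$, and is bijective by
\eqref{bij}. It therefore defines a skew brace $\widetilde{B}$. The
projection $\widetilde{A} \to V \rtimes A_Y$ and the map $\lambda$
give a homomorphism $\Lambda(\widetilde{B}) \to V \rtimes \Lambda_Y$
compatible with the actions on $\widetilde{A}$. By (D1) and (D3), the
map
$$ \iota(y,w+V_y)=\bigl((t(y)+(1-\sigma_y)w)\,\sigma_y,\ c(y)\bigr) $$
is well-defined and equivariant. Thus $X$ is a $\widetilde{B}$-set,
and Lemma \ref{dict} shows that \eqref{def-ext} defines a solution.

The elements $b \in B_Y$ for which $\sigma_b$ and $\lambda_b$ act
trivially on both $Y$ and $V$ form an ideal, whose index is finite and
prime to $p$. Choose a multiple $e$ of this index with $e \equiv 1
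\pmod p$. If $x$ lies over $y$, the additive multiple $e\,\iota(x)$ is
$(t(y)\sigma_y^e,c(y))$. Hence
\begin{equation} \label{p-part}
 e\,\iota(x) \mbox{ acts by } (\lambda,\lambda')=(v,v'), \quad
 \mbox{where } (v,v') \in c(y),\ v'-v=t(y).
\end{equation}

The group $V$ acts faithfully on $X$, and we claim that $V \leq G(X)$.
For central type this follows from \eqref{p-part} and (D4). For
reflection type, the elements $\sigma_x\sigma_{x'}^{-1}$ with $x$,
$x'$ over $y$ make up $(1-\sigma_y)V$. These subspaces span $V$ by
Maschke's theorem, since the fixed space of $A_Y$ is $\bigcap_y
V_y=0$. This proves the claim. So $X$ is indecomposable, and $V$ is a
normal Sylow $p$-subgroup of $G(X)$.

\subsection{From a solution to a datum} \label{extract}

Now let $X$ be indecomposable with $p^2 \nmid |X|$, and let $V \neq 1$
be a normal Sylow $p$-subgroup of $G=G(X)$. The orbits of $V$ have
length $p$, so $V$ is elementary abelian. Let $Y$ be the set of these
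orbits, and let $V_y$ be the kernel of $V$ on the orbit $y$.

Let $B$ be the permutation skew brace. Since $\ker \sigma$ is central,
$A$ has a normal Sylow $p$-subgroup $P$. Being characteristic, $P$ is
also a Sylow subgroup of $M$, so it coincides with $M \cap (V \times
V)$. Thus $P$ is an ideal, and $V=\sigma(P)\lambda(P)$ acts trivially
on $A/P$. It follows that $Y$ is a $B/P$-set, and hence a solution,
and that $\Lambda_Y$ acts on $V$ through $G/V$. If $x$ lies over $y$
then $V_y$ fixes $x$, and so commutes with $\sigma_x$. This gives
(D1).

We claim that $V$ acts trivially on $P$. Let $A_1$ be a complement to
$P$ in $A$, and let $u(x) \in P$ be the $p$-part of $\iota(x)$ in
$A$.

\noindent (a) Suppose that $\sigma(A)$ centralises $V$. Then $A_1$
centralises both $P \cap \ker\sigma$ and $\sigma(P)$, so $A=P \times
A_1$ and the $u(x)$ generate $P$. By Lemma \ref{comm}(ii), $V$ fixes
some $u(x)$. As $V$ is normal in $G$, it fixes them all.

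\noindent (b) Otherwise each $\sigma_y$ is a nontrivial $p'$-element
on $V$, and $V=V_y \oplus L_y$ with $L_y=(1-\sigma_y)V$. As before,
the lines $L_y$ span $V$. Hence $V \leq \sigma(A)$, so that
$V=\sigma(P)$ acts on $P$ by inner automorphisms. A nonzero
$G$-submodule of $V$ is not contained in some $V_y$, so it contains
one $L_y$, and hence all. Thus $V$ is irreducible. If $P \cap
\ker\sigma=0$ then $(P,+)$ is abelian, and the claim holds. If $0 \neq
a \in P \cap \ker\sigma$ then $V$ fixes $a$. By Lemma \ref{comm}(i),
the element $\lambda'_a=\lambda_a \neq 1$ of $V$ acts trivially on
$P$, and the claim follows by irreducibility.

So the two operations agree on $P$, and we may view $P$ as a subspace
of $V \times V$, on which $\sigma(v,v')=v'-v$. Let $I=[P,A]$,
calculated in $A$. By coprime action, $P=I \oplus C_P(A)$ and
$A=C_P(A) \times A_2$, where $A_2=I \rtimes A_1$ is characteristic in
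$A$. In case (a) we have $I=0$, and we set $\Gamma=0 \times V$. In
case (b), $\sigma$ maps $I$ isomorphically onto $V$, and we set
$\Gamma=I$.

In both cases, $V$ acts trivially on $A/I$, and $P/I$ is central in
$A/I$. For $b \in B$ and $a \in P$, the element $a'=b \circ a \circ
b^{-1}$ satisfies $b+\lambda_b(a)=a'+\lambda_{a'}(b)$. Therefore
\begin{equation} \label{conj}
  b \circ a \circ b^{-1} \equiv \lambda_b(a), \qquad
  \sigma_b(a) \equiv a \pmod{I}.
\end{equation}
In particular $I$ is normal in $M$, and (D2) holds. By the claim,
$u(x)$ depends only on the orbit $y$ of $x$. We set
$$ t(y)=\sigma_{u(x)}, \qquad c(y)=u(x)+\Gamma. $$
Then $t(y)$ is the $p$-part of $\sigma_x$, and (D3) follows from this
and \eqref{conj}. In case (a), (D4) holds because the $u(x)$ span $P$
and $V=\sigma(P)\lambda(P)$. We have attached to $X$ a pair $(Y,\D)$
which depends on no choices.

\subsection{The two constructions are inverse}

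We keep the notation of \S\ref{extract} and show that $X \cong
X(Y,\D)$. We first find a complement $M_1$ to $I$ in $(A_2,\circ)$,
and a complement $H$ to $V$ in $G$, such that $\lambda(M_1)$ and
$\lambda'(M_1)$ both lie in $H$. In case (a), take $M_1=A_2$ and any
$H$ containing $\lambda(M_1)$; this $H$ also contains the normal
$p'$-subgroup $\sigma(A_2)$. In case (b), start with any $M_1$ and
$H$. The group $G=V \rtimes H$ acts affinely on $V$, so $M$ acts
affinely on $V \times V$ through $(\lambda,\lambda')$. The $p'$-group
$M_1$ has a fixed point. After conjugating $M_1$ by an element of
$I=\Gamma$, we may suppose that this point is $(w,w)$ for some $w$. We
then replace $H$ by the stabiliser of $w$.

We now let $\Lambda_Y$ act on $X$ through $G/V \cong H$. For $x$ over
$y$, write $\iota(x)=a \circ b$ with $a=(v,v') \in P$ and $b \in M_1$.
Then \eqref{def-ext} holds. Since $\iota(x)=a+\lambda_a(b)$ with
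$\lambda_a(b) \in A_2$, the elements $a$ and $u(x)$ have the same
image in $A/A_2 \cong P/I$. Hence $(v,v') \in c(y)$. Moreover
$\sigma_x=(v'-\sigma_y v)\,\sigma_y$ has $p$-part $t(y)$, so
$$ v'-\sigma_y v=t(y)+\xi(x) \quad \mbox{with } \xi(x) \in
  (1-\sigma_y)V. $$
The map $\xi$ is $H$-equivariant, and $\xi(wx)=\xi(x)+(1-\sigma_y)w$
for $w \in V$.

There is an $H$-equivariant section $y \mapsto x_y$ with
$\xi(x_y)=0$. Indeed, in case (b) each fibre contains a unique zero of
$\xi$. In case (a) we have $\xi=0$, and the stabiliser of $y$ in $H$
acts on the fibre as a $p'$-subgroup of $\AGL_1(p)$, so fixes a point.
Now $x=wx_y$ satisfies \eqref{def-v}, and $(y,w+V_y) \mapsto wx_y$ is
the required isomorphism.

Finally, we start with a pair $(Y,\D)$ and apply \S\ref{extract} to
$X(Y,\D)$. By \S\ref{construct}, we recover $Y$, the module $V$ and
the $V_y$. For central type, $\Gamma$ is fixed by (D4). For reflection
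type, the subgroup of $\widetilde{A}$ generated by $\iota(X)$ contains
$V$, and its commutator with $V$ is $V$. This copy of $V$ corresponds
to the subgroup $\Gamma$ of $\widetilde{M}$. So $\Gamma \subseteq I$,
with equality by dimension. By \eqref{p-part}, the image of
$e\,\iota(x)$ in $A$ is a $p$-element, so it equals $u(x)$, and we
recover $t$ and $c$. This proves Theorem \ref{thm-ext}.

\section{The Derived Rack} \label{rack}

Let $G$ be a transitive permutation group on a set $X$ of squarefree
size. We construct a \emph{layer series} $1=K_0<\cdots<K_s=G$ as
follows. Put $X_0=X$. Given that $G/K_{i-1} \neq 1$ acts faithfully on
$X_{i-1}$, choose a minimal normal subgroup $L_i$ of $G/K_{i-1}$. Let
$X_i$ be the set of its orbits, and let $K_i$ be the kernel of $G$ on
$X_i$. Thus $X_i$ is the set of $K_i$-orbits on $X$. We write $d_i$
for the length of the orbits of $L_i$, and $q_i$ for the largest prime
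factor of $d_i$. The $d_i$ are pairwise coprime.

If $L_i$ is abelian then $d_i=q_i$. On each orbit of $L_i$, the group
$K_i$ then normalises a regular group of order $q_i$, so $K_i/K_{i-1}$
embeds in a direct power of $\AGL_1(q_i)$. Its Sylow $q_i$-subgroup
$V_i$ is therefore normal, elementary abelian and self-centralising in
$K_i/K_{i-1}$, and the quotient by $V_i$ is abelian of exponent
dividing $q_i-1$.

Until the end of \S\ref{proof}, $X$ is an indecomposable solution of
squarefree size with $S=\Inn(X)$ soluble. We write $G=G(X)$, and $A$,
$M$ for the groups of the permutation skew brace. Then $A$ is soluble.
Let $R$ be its nilpotent residual, and let $\pi$ be the set of primes
$p$ for which $A$ has a noncentral chief factor of $p$-power order. We
will use the standard fact that the intersection of the centralisers
of the $q$-chief factors of a finite soluble group has a normal
$q$-complement.

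\begin{proposition} \label{prop-rack} \
\begin{itemize}
\item[(i)] $R$ is a $\pi$-group, and $m(X)=\prod_{p \in \pi} p$.
\item[(ii)] If $F$ is a $p$-chief factor of $A$, then every prime
factor of $|A/C_A(F)|$ divides $p(p^2-1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose a layer series in which $L_i$ lies in the image of $S$ for as
long as that image is nontrivial. Then $S \leq K_j$ for some $j$ such
that $L_1, \ldots, L_j$ are abelian. For $i \leq j$, let $W_i$ be the
preimage of $V_i$ in $G$. It has the same orbits on $X$ as $K_i$. So
for $k \in K_i$ and $x \in X$ there is some $w \in W_i$ with
$$ k\sigma_xk^{-1}=\sigma_{kx}=\sigma_{wx}=w\sigma_xw^{-1}. $$
Hence $S$ centralises $K_i/W_i$. As $\ker\sigma$ is central, every
noncentral chief factor of $A$ is isomorphic to a composition factor
of one of the $S$-modules $(S \cap W_i)/(S \cap K_{i-1}) \leq V_i$.

(i) If $q \notin \pi$ then $A$ has a normal $q$-complement, and this
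contains $R$. So $R$ is a $\pi$-group. If $p \in \pi$ then, for some
$i$ with $q_i=p$, the image of $S$ in $G/K_{i-1}$ has a noncentral
chief factor inside $V_i$. The image of $\sigma(R)$ then meets $V_i$
nontrivially, so its orbits on $X_{i-1}$ have length divisible by $p$.
Thus $p \mid m(X)$. As $m(X)$ is squarefree and divides $|R|$, (i)
follows.

(ii) If $w \in W_i$ fixes the image of $x$ in $X_{i-1}$, then $wx=kx$
for some $k \in K_{i-1}$, so $w$ commutes with $\sigma_x$ modulo
$K_{i-1}$. Hence $\sigma_x-1$ has rank at most $1$ on $V_i$, and so
also on $F$. Thus $E=A/C_A(F)$ is generated by a conjugation-invariant
set of elements $s$ for which $s-1$ has rank at most $1$ on $F$. Any
two of them act trivially on $F$ modulo a subspace of dimension at
most $2$. So the prime factors of the order of the group they generate
divide $p(p^2-1)$.

Let $q \nmid p(p^2-1)$. For a generator $s$ and any $g \in E$, the
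commutator $[s,g] \in \langle s,s^g \rangle$ is a $q'$-element. So $s$
centralises every $q$-chief factor of $E$. Hence $E$ has a normal
$q$-complement. This contains all the generators, so $q \nmid |E|$.
\end{proof}

\section{The Nilpotent Quotient}

Let $Y$ be the set of orbits of $\sigma(R)$ on $X$, and let $H$ be the
group induced on $Y$ by $G$. By Proposition \ref{prop-rack}, $|Y|$ is
a $\pi'$-number. It is not yet clear that $R$ is an ideal, or that $Y$
is a solution.

\begin{proposition} \label{prop-nil}
In any layer series for $H$, each factor $K_i/K_{i-1}$ is an
elementary abelian $q_i$-group. The solution on $X$ induces a solution
on $Y$, for which $G(Y)=H$ and $\Inn(Y)$ is nilpotent.
\end{proposition}

\begin{proof}
The map $\iota$ induces an equivariant map from $Y$ to the nilpotent
group $U=A/R$, whose image generates $U$. So $H$ acts on $U$, and we
have an equivariant homomorphism $\sigma:U \to H$. Let $\Mb$ be the
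image of $M$ in $U \rtimes H$ under $b \mapsto (b+R,\lambda_b)$. It
acts transitively on $U$ by $(a,g) \cdot b=a+g(b)$. The stabiliser of
$0$ is the image of $(R,\circ)$, so is a $\pi$-group. Writing
$\lambda(a,g)=g$ and $\lambda'(a,g)=\sigma_a g$, we have
$H=\sigma(U)\lambda(\Mb)$.

The kernel of $(\lambda,\lambda')$ on $\Mb$ is a central subgroup of
$U$ normalised by $\Mb$, and is therefore $H$-invariant. We factor it
out of both $U$ and $\Mb$. All the above properties persist, and now
$\Mb$ embeds in $H \times H$.

\medskip

\noindent\emph{Step 1: Sylow and Hall subgroups.}
Let $q$ be a prime factor of $|Y|$, and write $U=U_q \times U_{q'}$.
Then $\Mb$ acts transitively on $U_q \cong U/U_{q'}$. As $q \notin
\pi$, the stabiliser $M_1$ of $0$ in this action is a Hall
$q'$-subgroup of $\Mb$. In particular, normal $q'$-subgroups of $\Mb$
act trivially on $U_q$. The subgroup $\Mb \cap (U_q \rtimes H)$ has
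index $|U_{q'}|$, so it contains a Sylow $q$-subgroup $M_q$ of $\Mb$.
This acts regularly on $U_q$. We write $M_q=\{(a,\lambda_a) : a \in
U_q\}$, and so make $U_q$ into a skew brace. The groups
$$ Q=\sigma(U_q)\lambda(M_q), \qquad H_1=\sigma(U_{q'})\lambda(M_1) $$
are a Sylow $q$-subgroup and a Hall $q'$-subgroup of $H$.

The largest normal $q'$-subgroup $O$ of $H$ acts trivially on $U_q$.
Indeed, $\sigma(U_{q'}) \leq O \leq H_1$, so any element of $O$ has
the form $\sigma_b g$ with $b \in U_{q'}$ and $(a,g) \in M_1$ for some
$a \in U_{q'}$. Both $g$ and $\sigma_a g$ lie in $O$. So $(a,g)$ lies
in the normal $q'$-subgroup $\Mb \cap (O \times O)$. Hence $g$ acts
trivially on $U_q$, as does $\sigma_b$.

\medskip

\noindent\emph{Step 2: the possible layers.}
Fix a layer series for $H$, with quotient sets $Y_i$. We show that,
for each $i$,
\begin{equation} \label{layer}
 d_i \in \{q_i,14\}, \mbox{ and no prime factor of } |K_i/K_{i-1}|
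 \mbox{ exceeds } q_i.
\end{equation}
This is clear if $d_i$ is prime, since $K_i/K_{i-1}$ embeds in a
direct power of the symmetric group of degree $d_i$. Otherwise $L_i$
is a direct power of a nonabelian simple group $T$. For each prime $q
\mid d_i$, Step 1 shows that $T$ has a proper subgroup of $q$-power
index. By \cite{Gur}, the only nonabelian simple group for which this
happens for two different primes is $\PSL_2(7)$, the primes being $2$
and $7$. So $d_i=14$. On an orbit of $L_i$, the group induced by $K_i$
has a transitive normal subgroup $T^k$ with $k \leq 2$. Its
centraliser is semiregular, and $\Aut(T^k)$ is a $\{2,3,7\}$-group.
This proves \eqref{layer}.

\medskip

\noindent\emph{Step 3: all layers are elementary abelian.}
Suppose that some $K_i/K_{i-1}$ is not an elementary abelian
$q_i$-group, and choose such an $i$ with $q=q_i$ as large as possible.
By \eqref{layer}, $q$ divides the order of no other factor of the
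series. So $K_{i-1} \leq O$, and $Q$ is a subgroup of $K_i$ acting
faithfully on $Y_{i-1}$. It has no fixed point there, as $q$ divides
$|Y_{i-1}|$. Since $d_i<q^2$, all its orbits on $Y_{i-1}$ have length
$q$. In particular, $Q$ is abelian.

By Step 1, the $q$-parts of the generators of $U$ give an
$H$-equivariant map $u:Y_{i-1} \to U_q$, whose image generates $U_q$.
By Lemma \ref{comm}(ii), $Q$ fixes a point of this image, so the size
of the image is prime to $q$. The orbits of $K_i$ on the image have a
common length, which divides $d_i$ and is prime to $q$. This length is
$1$ if $d_i=q$, and at most $2$ if $d_i=14$. In either case, $Q$ acts
trivially on $U_q$.

It follows that $M_q$ acts on $U_q$ as the group of left translations,
which is normalised by $\Mb$. The kernel of $\Mb$ on $U_q$ is a
$q'$-group. So $q$ does not divide the order of any nonabelian
composition factor of $\Mb$. The same holds for $H$, because
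$\sigma(U)$ is nilpotent. Thus $L_i$ is abelian, $d_i=q$, and $K_i$
acts trivially on $U_q$.

The image of $Q$ in $H/K_{i-1}$ is now $V_i$. It is generated by the
images of the two maps $U_q \to V_i$ induced by $a \mapsto \sigma_a$
and $a \mapsto \lambda_a$. The first is $H$-equivariant, and we check
that the second is too. For $h=(b,g) \in M_1$, the elements
$h(a,\lambda_a)h^{-1}$ and $(g(a),\lambda_{g(a)})$ both act on $U_q$
as translation by $g(a)$. So they differ by a $q'$-element, and
$g\lambda_ag^{-1}$ and $\lambda_{g(a)}$ have the same image in $V_i$.
This gives equivariance under $\lambda(M_1)$. The groups $Q$ and
$\sigma(U_{q'})$ act trivially on both $U_q$ and $V_i$, and $H=QH_1$.
So both maps are $H$-equivariant, and $K_i$ centralises $V_i$. Hence
$K_i/K_{i-1}=V_i$, contrary to the choice of $i$.

\medskip

\noindent\emph{Step 4: conclusion.}
By Step 3, $H$ is a $\pi'$-group. The stabiliser of $0 \in U$ in $\Mb$
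is a $\pi$-subgroup of $H$, so is trivial. Thus $\Mb$ is regular on
$U$. This makes $U$ a quotient of the permutation skew brace, and $Y$
a $U$-set. The remaining assertions follow from Lemma \ref{dict}.
\end{proof}

\section{Proof of the Main Result} \label{proof}

We begin with the solubility of $G$. In the series used for
Proposition \ref{prop-rack}, the group $K_j$ is soluble and contains
$\sigma(R)$. So $G/K_j$ is a quotient of $H$, which is soluble by
Proposition \ref{prop-nil}. Hence $G$ is soluble.

Next we note how $m$ behaves when $X$ is the extension of a solution
$Z$ by a $p$-datum. The nilpotent residual of $\Inn(X)$ maps onto that
of $\Inn(Z)$, so $m(X)$ is $m(Z)$ or $p\,m(Z)$. Also, $p \in \pi$ if
and only if $\Inn(X)$ acts nontrivially on $V$. By Proposition
\ref{prop-rack}(i),
\begin{equation} \label{m-ext}
 m(X)=\begin{cases} m(Z) & \mbox{for central type,} \\
      p\,m(Z) & \mbox{for reflection type.} \end{cases}
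\end{equation}

Suppose that $\pi$ is empty and $|X|>1$. Then $X=Y$, and the first
term $K_1$ of a layer series is a normal Sylow subgroup of $G$. By
Theorem \ref{thm-ext} and \eqref{m-ext}, $X$ is an extension of
central type of a solution $Z$ with $m(Z)=1$. By induction, $X$ is
obtained from a point by extensions of central type. For general $X$,
we apply this to $X'=Y$ and obtain part (i) of Theorem
\ref{thm-main}.

Now suppose that $\pi$ is nonempty and $\pi \neq \{2,3\}$, and let $p$
be its largest element. For $\ell \in \pi$ with $\ell \neq p$, we have
$p \nmid \ell(\ell^2-1)$. By Proposition \ref{prop-rack}(ii), the
Sylow $p$-subgroups of $A$ centralise all chief factors of order prime
to $p$. The intersection of the centralisers of these factors has a
normal $\ell$-complement for each prime $\ell \neq p$, and so has a
normal Sylow $p$-subgroup. Hence so do $A$ and $\sigma(R)$. As $p \mid
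m(X)$, the group $\sigma(R)$ contains a minimal normal subgroup $L_1$
of $G$ which is a $p$-group.

Extend this to a layer series for $G$, taking $L_i$ inside the image
of $\sigma(R)$ for as long as possible. We reach $X_k=Y$ after abelian
layers whose degrees are the primes in $\pi$. For $2 \leq i \leq k$,
the prime factors of $|K_i/K_{i-1}|$ are at most $q_i<p$. Moreover
$G/K_k=H$ is a $\pi'$-group. So $V_1$ is a normal Sylow $p$-subgroup
of $G$. By Theorem \ref{thm-ext} and \eqref{m-ext}, $X$ is an
extension of reflection type of a solution $Z$ with $m(Z)=m(X)/p$, and
$Z$ has the same quotient $Y$.

We repeat this until $\pi$ is empty or equal to $\{2,3\}$, and call
the resulting solution $X''$. There is no $2$-datum of reflection
type, since a nontrivial automorphism of an $\F_2$-space fixing a
hyperplane pointwise has order $2$. So the process stops at $\{2,3\}$
exactly when $m$ is even. This completes the proof of Theorem
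\ref{thm-main}.

Corollary \ref{cor-class} follows, since $G(X(Y,\D))$ embeds in the
wreath product of $\AGL_1(p)$ by $G(Y)$, and so is soluble whenever
$G(Y)$ is. In Corollary \ref{cor-nil} we have $m=1$, and the
statements on $G(X)$ come from Proposition \ref{prop-nil}. In an
extension of central type, $\lambda_x$ and $\sigma_x$ depend only on
the image of $x$ in the base. By \eqref{def-r}, so does $\rho_x$.
Hence $X$ is a multipermutation solution.

\section{Special Cases}

\subsection{When the hypothesis is automatic}

\begin{proposition} \label{auto}
Let $X$ be an indecomposable solution of squarefree size $n$ with
$\Inn(X)$ insoluble. Then $|T:C_T(g)|$ divides $n$ for some nonabelian
simple group $T$ and some $1 \neq g \in \Aut(T)$.
\end{proposition}
\begin{proof}
Take a nonabelian chief factor $T^k$ of $G(X)$ inside $\Inn(X)$. The
automorphisms induced on it by the $\sigma_x$ are nontrivial, and form
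one $G(X)$-orbit, whose size divides $n$. Let $g$ be one of them, and
let $T$ be a direct factor not centralised by $g$. As $T$ is
subnormal, the length $|T:C_T(g)|$ of the $T$-orbit of $g$ divides
$n$. If $g$ did not normalise $T$, this length would be $|T|$, which
is not squarefree.
\end{proof}

\begin{remark}
Both of the cases which we have left aside do occur. Let $X$ be the
set of transpositions in the symmetric group $S_k$, with $\lambda_x=1$
and $\sigma_x$ conjugation by $x$. For $k=5$ this has size $10$ and
$\Inn(X)$ is insoluble. For $k=4$ it has size $6$, and $G(X)=S_4$ has
no nontrivial normal Sylow subgroup.
\end{remark}

\subsection{When $n$ is prime} \label{prime}

By a theorem of Kazarin \cite{Kaz}, an element of a finite group whose
conjugacy class has prime-power size has soluble normal closure. So
the index in Proposition \ref{auto} is never prime, and every
indecomposable solution of size $p$ is an extension of a point. Here
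$B_Y=\Z$ and $V=\F_p$.

For central type, $\Lambda_Y$ acts trivially on $V$, and $(t,c) \neq
(0,0)$ is defined up to a scalar. This gives $p+1$ solutions, with
$\sigma_x(z)=z+t$ and $\lambda_x(z)=z+c$.

For reflection type, $\sigma_y$ and $\lambda_y$ act as nonzero scalars
$\tau \neq 1$ and $\chi$. Then $t=0$, and $\Gamma$ is $0 \times V$ or
$V \times 0$. For each $\tau$ and $\Gamma$ there are $p-1$ data with
$c=0$, and one with $c \neq 0$. This gives $2p(p-2)$ solutions. We
recover the classification of \cite{EGS}, with $(p-1)(2p-1)$ solutions
in all.

\begin{remark}
The two choices of $\Gamma$ here resemble the factor $2$ which each
prime dividing the order of the additive commutator subgroup
contributes to the formula of \cite{AB}. For composite sizes there can
be more choices. Let $q$ be an odd prime dividing $p-1$, and let
$Y=\F_q$ with $\sigma_y(z)=2y-z$ and $\lambda_y(z)=-z$. Let $V=\F_p^2$
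be a reflection representation of the dihedral group $G(Y)$. Then
$\Gamma$ may be the product of an eigenline of $\sigma_0$ and an
eigenline of the rotations.
\end{remark}

\subsection{When $n$ is the product of two primes}

For primes $k$, $\ell$, put
$$ f(k,\ell)=\frac{\ell^{2k}-1}{\ell-1}+
 2(\ell-2)\left((k+1)\ell+(\ell-1)^k+\frac{\ell^k-1}{\ell-1}\right). $$

\begin{theorem}
Let $p>q$ be primes with $q \nmid p^2-1$. The number of isomorphism
classes of indecomposable solutions $X$ of size $pq$ with $\Inn(X)$
soluble is
$$ f(p,q)+f(q,p)+pq-1+4pq(p-2)(q-2). $$
\end{theorem}
\begin{proof}
The hypothesis forces $q \geq 5$. Let $\{k,\ell\}=\{p,q\}$, so that
$\F_\ell^\times$ has no element of order $k$. We count the
$\ell$-data over the solutions $Y=\F_k$ of \S\ref{prime}, according to
the value of $m(X)$.

If $Y$ is of central type then $\Aut(Y)=G(Y)$ is the group of
translations. For $k$ of these $k+1$ solutions we have $\sigma_y \neq
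1$ and $B_Y=\Z$. The remaining one, $Y_0$, has $r(y,z)=(z+1,y-1)$. Its
group $A_Y$ is $\Z^k$, with coordinates indexed by $\F_k$, and
$\lambda_a$ is the cyclic shift by $\sum_i a_i$.

\noindent (i) $m=1$. Here $Y$ and $\D$ are both of central type. By
(D3) and (D4), $\Lambda_Y$ acts on $V$ through $G(Y)$. If $Y \neq Y_0$
then $G(Y)=\Inn(Y)$ acts trivially, so $V=\F_\ell$ and there are
$\ell+1$ data. If $Y=Y_0$, a linear form with kernel $V_0$ embeds $V$
in the regular module $\F_\ell^k$. The datum is then an arbitrary
nonzero pair $(t(0),c(0))$ of vectors in $\F_\ell^k$, up to a common
scalar. Automorphisms of $Y$ lift to the datum, since they lie in
$G(Y)$. So $k(\ell+1)+(\ell^{2k}-1)/(\ell-1)$ solutions have a normal
Sylow $\ell$-subgroup. Both Sylow subgroups are normal exactly when
$V$ is a trivial module, which happens for $(p+1)(q+1)$ solutions.
This case therefore contributes
$$ \frac{p^{2q}-1}{p-1}+\frac{q^{2p}-1}{q-1}+pq-1. $$

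\noindent (ii) $m=\ell$. Here $Y$ is of central type and $\D$ of
reflection type. The reflections $\sigma_y$ commute, and have the same
eigenvalue $\tau \neq 1$. As $k$ is prime, either $\dim V=1$, or
$Y=Y_0$ and $V$ is the direct sum of the $k$ lines $(1-\sigma_y)V$. In
both cases $t=0$.

If $\dim V=1$, then $M_Y$ acts by a character $\chi$. For $Y=Y_0$, the
relations $y \circ z=(z+1)\circ(y-1)$ show that $\chi(y+1)/\chi(y)$ is
a constant $k$th root of unity. So $\chi$ is always constant on $Y$,
and similarly so is $c$. As in \S\ref{prime}, there are
$2\ell(\ell-2)$ data for each of the $k+1$ choices of $Y$.

Let $\dim V=k$. The stabiliser of $0 \in Y_0$ in $\Lambda_Y$ is $A_Y
\times M_0$, where $M_0=\{a : k \mid \sum_i a_i\} \cong \Z^k$. So $V$
is induced from a character of this stabiliser, given by $\tau$ and
one of the $(\ell-1)^k$ characters $\chi$ of $M_0$. As an
$M_Y$-module,
$$ V \times V=\Ind\,\chi \oplus \Ind\,\chi', \qquad
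   \chi'(a)=\tau^{a_0}\chi(a). $$
The central element $(1,\ldots,1)$ acts on the two summands as
different scalars, so $\Gamma$ is a sum of submodules of the summands.
As $k \geq 3$, the characters $\chi$, $\chi'$ are not both
shift-invariant, so one summand is irreducible. Hence $\Gamma$ is one
of the two summands. We have $c=0$ unless the character inducing the
other summand is trivial. In that case $c(0)$ is any vector of
$\F_\ell^k$, up to a scalar. A translation of $Y_0$ does not change
$\tau$, $\chi$ or the choice of summand. When $c \neq 0$, it lifts to
the datum by means of a suitable $\lambda_b$ or $\lambda'_b$. We
obtain
$$ 2(\ell-2)\left((\ell-1)^k+\frac{\ell^k-1}{\ell-1}\right) $$
solutions.

\noindent (iii) $m=pq$. Here $Y$ is one of the $2q(q-2)$ solutions of
size $q$ and reflection type, and $\D$ is a $p$-datum of reflection
type. By the proof of Proposition \ref{prop-rack}(ii), the $\sigma_y$
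generate a $q'$-group on $V$. They form a conjugacy class in this
group, of size dividing $q$. So they coincide, and $\dim V=1$. Let
$M_Y$ act by the character $\chi$.

Either $\lambda_y$ or $\lambda'_y$ acts on $Y$ as an affine map $h$
independent of $y$. In the first case, \eqref{def-r} shows that
$\chi(h^{-1}\sigma_u^{-1}(y))/\chi(y)$ is independent of $y$ for each
$u$. In the second, the same holds for
$\chi(\sigma_u^{-1}h(y))/\chi(y)$. Comparing two values of $u$, we
find that $\chi(y+d)/\chi(y)$ is constant for some $d \neq 0$. So
$\chi$ is constant on $Y$. The map $c$ is also constant, as $\Inn(Y)$
is transitive. Thus there are $2p(p-2)$ data for each $Y$.

Adding the contributions of the three cases gives the result.
\end{proof}

\begin{thebibliography}{CJKV}

\bibitem[AB]{AB} A.~A.~Alabdali and N.~P.~Byott, \emph{Skew braces of
squarefree order}, arXiv:1910.07814.

\bibitem[AG]{AG} N.~Andruskiewitsch and M.~Gra\~na, \emph{From racks
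to pointed Hopf algebras}, Adv. Math. \textbf{178} (2003), 177--243.

\bibitem[Ba]{Bach} D.~Bachiller, \emph{Solutions of the Yang--Baxter
equation associated to skew left braces, with applications to racks},
J. Knot Theory Ramifications \textbf{27} (2018), 1850055.

\bibitem[Bo]{Bon} M.~Bonatto, \emph{Connected quandles of size $pq$
and $4p$}, Osaka J. Math. \textbf{59} (2022), 145--175.

\bibitem[CO]{CO} F.~Ced\'o and J.~Okni\'nski, \emph{Indecomposable
solutions of the Yang--Baxter equation of square-free cardinality},
Adv. Math. \textbf{430} (2023), 109221.

\bibitem[CJKV]{CJKV} I.~Colazzo, E.~Jespers, \L.~Kubat and
A.~Van~Antwerpen, \emph{Simple solutions of the Yang--Baxter
equation}, arXiv:2312.09687.

\bibitem[Dr]{Dr} V.~G.~Drinfeld, \emph{On some unsolved problems in
quantum group theory}, Lecture Notes in Math., vol.~1510, Springer,
1992, pp.~1--8.

\bibitem[EGS]{EGS} P.~Etingof, R.~Guralnick and A.~Soloviev,
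\emph{Indecomposable set-theoretical solutions to the quantum
Yang--Baxter equation on a set with a prime number of elements},
J. Algebra \textbf{242} (2001), 709--719.

\bibitem[GV]{GV} L.~Guarnieri and L.~Vendramin, \emph{Skew braces and
the Yang--Baxter equation}, Math. Comp. \textbf{86} (2017),
2519--2534.

\bibitem[Gu]{Gur} R.~M.~Guralnick, \emph{Subgroups of prime power
index in a simple group}, J. Algebra \textbf{81} (1983), 304--311.

\bibitem[Ka]{Kaz} L.~S.~Kazarin, \emph{Burnside's $p^\alpha$-lemma},
Math. Notes \textbf{48} (1990), 749--751.

\bibitem[LRV]{LRV} V.~Lebed, S.~Ram\'irez and L.~Vendramin,
\emph{Involutive Yang--Baxter: cabling, decomposability, and Dehornoy
class}, Rev. Mat. Iberoam. \textbf{40} (2024), 623--635.

\bibitem[SV]{SV} A.~Smoktunowicz and L.~Vendramin, \emph{On skew
braces (with an appendix by N.~Byott and L.~Vendramin)}, J. Comb.
Algebra \textbf{2} (2018), 47--86.

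\bibitem[So]{Sol} A.~Soloviev, \emph{Non-unitary set-theoretical
solutions to the quantum Yang--Baxter equation}, Math. Res. Lett.
\textbf{7} (2000), 577--596.

\bibitem[Tr]{Tru} P.~J.~Truman, \emph{Analogues of Sylow's first
theorem, Cauchy's theorem, and Hall's theorem for skew braces},
arXiv:2606.18414.

\end{thebibliography}
\end{document}
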